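\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\colvis}{ColVis}
\DeclareMathOperator{\vorvis}{VorVis}
\DeclareMathOperator{\vis}{Vis}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Terrain Visibility without Computing the Viewsheds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $m$ viewpoints on a terrain with $n$ vertices, the Voronoi visibility map assigns each point of the terrain to the closest viewpoint that sees it. Existing algorithms for this map pay for the shadows of all viewpoints, including shadows that leave no trace in the output. We give the first output-sensitive algorithms that avoid this. If the map has size $k_v$, we construct it in $O((n+k_v)\polylog n)$ time on 1.5D terrains, and in $m(n+k_v)\,n^{o(1)}$ time on 2.5D terrains. For this map, this answers both algorithmic questions left open by Hurtado et al.

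The second bound rests on a new result for a single viewpoint. A viewshed can have quadratic size, but we show that an implicit representation of it can be built in $n^{1+o(1)}$ time. The representation decides in $n^{o(1)}$ time whether a query triangle on a face is visible entirely, partly, or not at all. In particular, the visible faces of a terrain can be found in almost linear time. Finally, we show that a comparable bound for the plain visibility map, in terms of its own size, would give an almost linear algorithm for detecting arithmetic progressions.
\end{abstract}

\section{Introduction}

Determining what can be seen on a terrain is a basic task in computational geometry and in geographic information science. The part of the terrain that a point sees is called its \emph{viewshed}. On a 1.5D terrain a viewshed has linear size. On a 2.5D terrain with $n$ vertices its size $\kappa$ can be $\Theta(n^2)$. Reif and Sen~\cite{rs} gave an output-sensitive algorithm to construct it, and Katz et al.~\cite{kos} improved the running time to $O((n\alpha(n)+\kappa)\log n)$.

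Much less is known when one wants information about a viewshed without paying for its size. Cole and Sharir~\cite{cs} showed how to answer queries about single lines of sight in polylogarithmic time, after near-linear preprocessing. Queries about regions appear to be harder. Even for listing the visible faces, the exact methods that we know of go through the viewshed, and so are quadratic in the worst case. See~\cite{aggg} for approximate methods and~\cite{gmv} for the case of axis-parallel rectangles. Among arbitrary triangles in space, it is 3SUM-hard to decide whether one given triangle is visible~\cite{go}.

This gap becomes the bottleneck when there are several viewpoints, because most of an individual viewshed may be irrelevant to the answer. Hurtado et al.~\cite{h} introduced three maps for this setting: the visibility map, the colored visibility map, and the Voronoi visibility map. They closed with two algorithmic questions. The first asks for an efficient construction of the Voronoi visibility map of a 1.5D terrain whose cost is independent of the size of the colored map. Keikha and Saumell~\cite{ks} later gave a faster algorithm, but that dependence remained. The second, which Hurtado et al.\ call the main challenge in 2.5D, asks for a construction that bypasses the individual viewsheds. These two questions are the subject of this paper.

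\paragraph{Problem Statement.}
A 1.5D terrain is an $x$-monotone polygonal chain. A 2.5D terrain is the graph of a piecewise linear function over a planar triangulation. We are given a terrain $\T$ with $n$ vertices and a set $\G$ of $m$ viewpoints, located at vertices. Two points \emph{see} each other if no point of the segment between them is strictly below $\T$. The \emph{label} of a point of $\T$ is the viewpoint closest to it, in Euclidean distance, among those that see it. If there is none, the label is $\bot$.

\begin{definition}[\cite{h}]
The maps $\vis(\T,\G)$, $\colvis(\T,\G)$ and $\vorvis(\T,\G)$ subdivide $\T$ according to, respectively, whether some viewpoint sees a point, which viewpoints see it, and its label. Their sizes are denoted by $k$, $k_c$ and $k_v$.
\end{definition}

The vertices and edges of $\T$ count as part of each map. We ignore sets of measure zero, that is, isolated points in 1.5D, and points and segments in 2.5D. Labels are then well defined. Indeed, if two viewpoints are equidistant from a whole edge (in 1.5D) or face (in 2.5D), then they are mirror images in its supporting line or plane, so one of them sees none of its interior. As in~\cite{h}, our 2.5D algorithms assume that no four vertices are coplanar. In 1.5D we need no such assumption. We use the real RAM, in which algebraic operations of bounded degree on $O(1)$ numbers take constant time.

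\paragraph{Results.}
Table~\ref{tbl} compares our bounds with the previous ones. All our algorithms are deterministic. Throughout, $\psi$ stands for a factor of the form $2^{O(\sqrt{\log n})}=n^{o(1)}$. It absorbs logarithms and constant powers of itself.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
\multicolumn{4}{c}{1.5D Terrains}\\
Structure & Previous time & New time & \\
\midrule
$\vorvis$ & $O(n+(m^2+k_c)\log n)$ \cite{ks} & $\tilde O(n+k_v)$ & Theorem~\ref{thm:15}\\
\midrule
\multicolumn{4}{c}{2.5D Terrains}\\
Structure & Previous time & New time & \\
\midrule
Visible faces ($m=1$) & $\tilde O(n+\kappa)$, $\kappa=O(n^2)$ \cite{kos} & $n\psi$ & Corollary~\ref{cor:faces}\\
$\vorvis$ and $\vis$ & $\tilde O(m(n+k_c))$ \cite{h} & $m(n+k_v)\psi$ & Theorem~\ref{thm:25}\\
$\colvis$ & $\tilde O(m(n+k_c))$ \cite{h} & $\tilde O(mn+k_c)$ & Proposition~\ref{prop:col}\\
\bottomrule
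\end{tabular}
\caption{Running times; $\tilde O$ hides polylogarithmic factors. The last row needs an additional genericity assumption.}
\label{tbl}
\end{table}

In 1.5D our bound is optimal up to logarithmic factors, for any number of viewpoints. The algorithm refines a partition of the terrain in $O(\log n)$ rounds, and tests all the intervals of a round together.

In 2.5D the main step is an implicit viewshed of almost linear size that supports queries with regions (Theorem~\ref{thm:oracle}). With it, we construct $\vorvis(\T,\G)$ directly. The running time is optimal up to a factor $n^{o(1)}$ whenever $m=n^{o(1)}$. We do not know whether the factor $m$ is necessary. Since $k_v$ may also exceed $k_c$, one can run the algorithm of~\cite{h} in parallel and obtain $m(n+\min(k_v,k_c))\psi$.

Our bound for $\vis(\T,\G)$ is in terms of $k_v$ rather than $k$. Section~\ref{sec:barrier} gives a reason for this: with a constant number of viewpoints, and with $k=O(n)$, the problem is already as hard as detecting arithmetic progressions.

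We use the simplest form of parametric search several times.

\begin{lemma}[Megiddo~\cite{meg}]\label{lem:par}
Let $P$ be a predicate on $\R$ that is false below, and true above, some threshold $t^*\in[-\infty,\infty]$. Suppose that $P(t)$ is decided in $D$ steps by an algorithm that accesses $t$ only through the signs of polynomials in $t$ of bounded degree. Then $t^*$ can be computed in $O(D^2)$ steps.
\end{lemma}

\begin{proof}
Simulate the algorithm for all $t$ in an interval $(t_1,t_2)$ at once, starting with $\R$ and maintaining $t_1\le t^*\le t_2$. At a sign test, evaluate $P$ at the roots of the polynomial, and shrink the interval so that it contains no root. At the end $P$ is constant on the interval. If it is true there, then $t^*=t_1$; otherwise $t^*=t_2$.
\end{proof}

We also run algorithms with a \emph{symbolic} $\eps$, meaning for all sufficiently small $\eps>0$ at once. The sign of a polynomial in $\eps$ is then the sign of its lowest nonzero coefficient. This costs a constant factor.

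\section{1.5D Terrains}

Let $v_1,\dots,v_n$ be the vertices from left to right. We write $x(p),y(p)$ for the coordinates of a point $p$, and $\T[a,a']$ and $\T(a,a')$ for the closed and open portions of $\T$ between two points. We need two known facts.
\begin{itemize}
\item[(F1)] A viewpoint to the left of an edge that sees an interior point of the edge also sees the rest of the edge to the right of that point~\cite{h}.
\item[(F2)] If $a_1,a_2,a_3,a_4$ lie on $\T$ from left to right, $a_1$ sees $a_3$, and $a_2$ sees $a_4$, then $a_1$ sees $a_4$~\cite[Claim~2.1]{bkm}.
\end{itemize}
We describe how to treat the viewpoints to the left of an edge. Those to its right are treated by the mirror image of the same construction.

\subsection{Visibility across a Vertex}

We build a balanced tree on the edges of $\T$. Its root is $(1,n)$. A node $(l,r)$ with $r-l\ge2$ has children $(l,c)$ and $(c,r)$, where $c=\lfloor (l+r)/2\rfloor$. Each node stores the upper hull of $v_l,\dots,v_r$. For a viewpoint $v_j$ and an edge $v_iv_{i+1}$ with $j<i$, exactly one node satisfies $l\le j<c\le i<r$.

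Fix a node, and let $Q$ be the set of viewpoints among $v_l,\dots,v_{c-1}$. For $q\in Q$, let $\tau(q)$ be the infimum of the abscissae of the points of $\T(v_c,v_r)$ that $q$ sees, or $\infty$ if there are none. For $z\in\T(v_c,v_r)$, the \emph{pivot} $w(z)$ is a vertex of $\T[v_c,z]$, different from $z$, such that $\T[v_c,z]$ lies on or below the line $\ell_z$ through $w(z)$ and $z$. The next lemma is a variant of known descriptions of visibility across a vertical line~\cite{bhkm,afs,cy}.

\begin{lemma}\label{lem:cross}
Let $q\in Q$ and $z\in\T(v_c,v_r)$ with $\tau(q)<x(z)$. Then $q$ sees $z$ if and only if $q$ is on or above $\ell_z$. Moreover, if some $q'\in Q$ to the right of $q$ sees $z$, then so does $q$.
\end{lemma}

\begin{proof}
If $q$ is below $\ell_z$, then $w(z)$ blocks the segment $qz$. For the converse, choose $z'\in\T(v_c,z)$ visible from $q$. If $q$ is on or above $\ell_z$, then $qz$ passes on or above $\T[v_c,z]$, and in particular on or above $z'$. Hence it passes on or above the segment $qz'$, and therefore on or above $\T[q,z']$. The last statement is (F2) for $q,q',z',z$.
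\end{proof}

To compute $\tau(q)$, take the steepest line through $q$ and a vertex of $\T[q,v_c]$ other than $q$. Then $\tau(q)$ is the infimum of the abscissae of the points of $\T(v_c,v_r)$ on or above this line. Both steps take $O(\log^2n)$ time using the stored hulls. The pivots are found by Graham's scan on $v_c,\dots,v_r$. While $z$ moves along an edge, the pivot changes only when a vertex is removed from the current hull. So it changes $O(r-c)$ times in total.

We cut $\T$ at its vertices, at all changes of pivot, and at all abscissae $\tau(q)$, for all nodes and both directions. This gives $O(n\log n)$ open intervals, which we call \emph{atoms}. Let $A$ be an atom. Every node with $A\subset\T(v_c,v_r)$ has a fixed pivot $w$ on $A$, and defines a \emph{group}
\[
G=\{q\in Q:\ \tau(q)<x(z)\text{ for }z\in A\}.
\]
Counting both directions, $A$ has $O(\log n)$ groups. A viewpoint that sees a point of $A$ either belongs to one of them, or is an endpoint of the edge containing $A$ and sees all of $A$.

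By Lemma~\ref{lem:cross}, the members of $G$ that see a point $z\in A$ form a prefix of $G$ in left-to-right order. By (F1), this prefix grows as $z$ moves to the right. For an open interval $I\subseteq A$, an \emph{event} of $G$ in $I$ is a member $q$ that sees some but not all of $I$. Its \emph{position} is the point where the line $qw$ meets $I$. The events in $I$ are consecutive in $G$, and their positions appear along $I$ in the same order.

\begin{lemma}\label{lem:point}
After $O(n\polylog n)$ preprocessing, we can find in polylogarithmic time (i) the label of a given point of an atom, and (ii) the position of the median event of a given group in a given interval, if there is an event.
\end{lemma}

\begin{proof}
A group is a prefix of $Q$ in the order of $\tau$. We store these prefixes in a persistent search tree with subtree sizes, sorted by abscissa. Binary search with the test of Lemma~\ref{lem:cross} finds the members that see a given point. Doing this just inside the two ends of the interval gives (ii).

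For (i), we store $Q$ in a range tree on the keys $(\tau(q),x(q))$, with a Voronoi diagram for each canonical set. The members of a group that see $z$ form $O(\log^2n)$ canonical sets. We locate $z$ in their diagrams, for all groups, and compare the results with each other and with any viewpoint at an endpoint of the edge.
\end{proof}

\subsection{Testing Many Intervals at Once}

Call an open interval inside an atom \emph{clean} if its label is constant. An interval can have $\Theta(m)$ events and still be clean, so we must recognize clean intervals without visiting their events. We do this for many intervals together, using a kinetic tournament~\cite{bgh}.

\begin{lemma}\label{lem:kin}
Suppose that we are given $N$ points in the plane and $h$ regions. Each region has the form $\{(\xi,\zeta):\xi\in J,\ \zeta>\varphi(\xi)\}$, or the same with $\ge$, where $J$ is an interval or a point and $\varphi$ is a continuous algebraic function of bounded degree. The regions that contain at least one of the points can be found in $O((N+h)\log^3(N+h))$ time.
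\end{lemma}

\begin{proof}
We treat the two kinds of regions separately. Place the regions at the leaves of a balanced tree, and sweep in the $\xi$-direction. Each node holds the region of its subtree whose function is currently defined and lowest, with ties broken by index. When the sweep reaches a point, we repeatedly report and delete the region at the root, for as long as that region contains the point. After that, no remaining region contains the point.

A deletion only shortens the domain of a function. So a node with $h'$ leaves traces the lower envelope of $h'$ algebraic arcs of bounded degree. This envelope has $O(h'\log h')$ breakpoints, by the bounds on Davenport--Schinzel sequences~\cite{sa}. Thus the nodes change $O(h\log^2h)$ times in total. Each change causes $O(1)$ operations on the event queue.
\end{proof}

\begin{lemma}\label{lem:batch}
Given $h$ intervals, each inside an atom, we can determine which of them are clean in $O((n+h)\polylog n)$ time.
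\end{lemma}

\begin{proof}
For each interval $I$ we find the labels just inside its two ends, using Lemma~\ref{lem:point} with a symbolic $\eps$. If they differ, then $I$ is not clean. If both are $\bot$, then $I$ is clean by (F1) and its mirror image. Suppose that both equal a viewpoint $p$. Then $p$ sees all of $I$. So $I$ is clean unless some viewpoint $q$ sees a point $z\in I$ with $|qz|<|pz|$. Conversely, such a pair rules out the label $p$ on one side of $z$, by (F1).

The endpoints of the edge are checked directly. By Lemma~\ref{lem:cross}, a group $G$ with pivot $w$ contains such a viewpoint $q$ if and only if it meets the set
\[
V=\{q\in\R^2:\ x(q)<x(v_c),\text{ and for some }z\in I,\ q\text{ is on or above }\ell_z\text{ and }|qz|<|pz|\}.
\]
This is a bounded semi-algebraic set of constant complexity. We show that it splits into two parts, each monotone in a fixed direction. Let $q\in V$, with witness $z$.
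\begin{itemize}
\item Suppose that $y(q)\ge y(w)$. Move $q$ horizontally to the right, staying to the left of $v_c$. It gets closer to $z$. It stays on or above $\ell_z$, because both $q$ and the point $(x(w),y(q))$ are. So it stays in $V$.
\item Suppose that $y(q)<y(w)$. Then $\ell_z$ has positive slope, so $y(z)>y(w)$. Move $q$ vertically upwards, staying below height $y(w)$. It gets closer to $z$ and stays above $\ell_z$. So it stays in $V$.
\end{itemize}
Consequently, for the members of $G$ with $y(q)\ge y(w)$, membership in $V$ is membership in one of $O(1)$ regions as in Lemma~\ref{lem:kin}, with $(\xi,\zeta)=(y,x)$. For the other members the same holds with $(\xi,\zeta)=(x,y)$. In both cases $\varphi(\xi)$ is the infimum of $\zeta$ over the corresponding part of $V$.

A range tree on the keys $(\tau(q),y(q))$ splits each of the two parts of $G$ into $O(\log^2n)$ canonical sets. We hand the regions to these sets. Over all nodes, the canonical sets have total size $O(m\log^3n)$, and they receive $O(h\log^3n)$ regions. Finally, we apply Lemma~\ref{lem:kin} to every canonical set, once for each of the two directions.
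\end{proof}

\subsection{Computing the Voronoi Visibility Map}

\paragraph{Description of the algorithm.}
We work in rounds, starting with the set of all atoms. In each round we apply Lemma~\ref{lem:batch} to the current intervals, and then treat each interval $I$ as follows.
\begin{enumerate}
\item If $I$ is clean, we report it with its label.
\item If $I$ is not clean and has an event, we cut it at the position of the median event of every group that has an event in $I$. The pieces go to the next round.
\item If $I$ is not clean and has no event, then the same viewpoints see all of its points, and we traverse it from left to right. Let $p$ be the label just after the current point. For a visible viewpoint $q$, the function $|qz|^2-|pz|^2$ is affine in $z$. Hence the predicate ``some visible viewpoint is closer to $z$ than $p$'' is monotone on the rest of $I$. Lemmas~\ref{lem:point} and~\ref{lem:par} give its threshold in polylogarithmic time. The threshold is the next vertex of the map, or the end of $I$.
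\end{enumerate}
At the end we sort the reported intervals and merge neighbors with equal labels.

\paragraph{Correctness and running time.}
Every reported interval has a constant label, and the reported intervals cover $\T$ up to finitely many points. In case~2, each piece has at most half as many events of each group as $I$ had. So there are $O(\log n)$ rounds.

An interval that is not clean contains a vertex of the map, and the intervals of one round are disjoint. Hence at most $k_v$ intervals are cut in a round, each into $O(\log n)$ pieces. Every round therefore handles $O((n+k_v)\log n)$ intervals. Case~3 takes $O(k_v)$ steps over the whole algorithm. This proves:

\begin{theorem}\label{thm:15}
For a 1.5D terrain $\T$, the map $\vorvis(\T,\G)$ can be computed in $O((n+k_v)\polylog n)$ time.
\end{theorem}

\section{2.5D Terrains}

Seen from a viewpoint, the edges in front of a face form a \emph{horizon}, which is the upper envelope of a prefix of the edges in depth order. These envelopes can have $\Theta(n^2)$ distinct vertices altogether. Each of them is the maximum of $O(\log n)$ precomputed envelopes, and this suffices for point queries~\cite{cs}. It does not suffice for segments: a segment may rise above each of these envelopes somewhere, and yet nowhere rise above all of them. We begin by solving this planar problem.

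\subsection{Queries against a Growing Horizon}

Let $e_1,\dots,e_N$, with $N=O(n)$, be non-vertical segments in the strip $-1\le u\le1$ of the $(u,v)$-plane. Let $e_0$ be a horizontal segment across the strip, below all the others. Let $E_t$ be the upper envelope of $e_0,\dots,e_t$. A query consists of an index $t$, a line $\ell(u)=\sigma u+\beta$, and an open interval $J\subseteq(-1,1)$. It asks one of two questions:
\begin{itemize}
\item[(A)] Is $\ell>E_t$ on some subinterval of $J$?
\item[(B)] Is $\ell<E_t$ on some subinterval of $J$?
\end{itemize}
Here and below, subintervals have positive length.

\paragraph{The data structure.}
The abscissae of the endpoints cut $(-1,1)$ into elementary intervals. We build a tree on them with degree at most $b=\lceil2^{\sqrt{\log n}}\rceil$ and height $d=O(\sqrt{\log n})$. Let $I_\nu$ be the open interval of a node $\nu$. As in a segment tree, we store each $e_i$ with $i\ge1$ at the maximal nodes whose intervals it spans. There are $O(bd)$ such nodes, and their proper ancestors lie on two root-to-leaf paths. We store $e_0$ at every leaf.

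Let $C_{\nu,t}$ be the upper envelope of the segments with index at most $t$ that are stored at $\nu$ itself. It is a convex function on $I_\nu$, or $-\infty$ if there are no such segments. We keep the segments of $\nu$ in a balanced binary tree ordered by index, with the upper envelope of every subtree. Then the set $\{u\in I_\nu:\ell(u)>C_{\nu,t}(u)\}$ is an intersection of $O(\log n)$ open intervals, and we can find it in $O(\log^2n)$ time.

For a leaf put $E_{\nu,t}=C_{\nu,t}$. For any other node put
\[
E_{\nu,t}=\max(C_{\nu,t},E_{\mu,t})\quad\text{on the interval $I_\mu$ of each child $\mu$.}
\]
These functions are defined on the elementary intervals, and at the root we obtain $E_t$. Let
\[
g_{\nu,t}(\sigma)=\inf_{u\in I_\nu}\bigl(E_{\nu,t}(u)-\sigma u\bigr).
\]
This is a finite, continuous function of $\sigma$. Moreover,
\begin{equation}\label{eq:g}
\ell>E_{\nu,t}\text{ on some subinterval of }I_\nu\quad\Longleftrightarrow\quad\beta>g_{\nu,t}(\sigma).
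\end{equation}
We store neither $E_{\nu,t}$ nor $g_{\nu,t}$. We only store what is needed to compare siblings.

\begin{lemma}\label{lem:switch}
If $I_\mu$ lies to the left of $I_{\mu'}$, then $g_{\mu,t}-g_{\mu',t}$ is nondecreasing.
\end{lemma}

\begin{proof}
Let $u_0$ separate the two intervals, and let $\delta>0$. Then $g_{\mu,t}(\sigma+\delta)\ge g_{\mu,t}(\sigma)-\delta u_0$ and $g_{\mu',t}(\sigma+\delta)\le g_{\mu',t}(\sigma)-\delta u_0$.
\end{proof}

So the predicate $g_{\mu,t}(\sigma)>g_{\mu',t}(\sigma)$ has a threshold, which we call the \emph{switch slope} of $\mu$ and $\mu'$ at time $t$. It plays the role of a bridge in the dynamic convex hulls of Overmars and van Leeuwen~\cite{ovl}, but between two hulls that are never constructed. Each internal node has a table with the switch slopes of all pairs of its children. It keeps one version of this table for time $0$, and one for every time $t$ at which $e_t$ is stored at a proper descendant. The table cannot change at other times.

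\begin{lemma}\label{lem:A}
Given the tables at $\nu$ and its descendants up to time $t$, and an open interval $J\subseteq I_\nu$, we can decide in $\psi$ time whether $\ell>E_{\nu,t}$ on some subinterval of $J$. For fixed $J$, the procedure accesses $\ell$ only through signs of affine functions of $(\sigma,\beta)$.
\end{lemma}

\begin{proof}
Compute the interval $J'=\{u\in J:\ell(u)>C_{\nu,t}(u)\}$. If it is empty, the answer is no. If it is not empty and $\nu$ is a leaf, the answer is yes. Otherwise we must decide whether $\ell>E_{\mu,t}$ on a subinterval of $J'\cap I_\mu$, for some child $\mu$.

At most two children meet $J'$ without being contained in it, and we recurse on those. Among the children contained in $J'$, it suffices by~\eqref{eq:g} to examine one that minimizes $g_{\mu,t}(\sigma)$. We find it in a single scan, comparing $\sigma$ with switch slopes from the table valid at time $t$. We then recurse on that child as well.

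Each call makes at most three recursive calls. So the total time is $O(3^d(b+\log^2n))=\psi$.

An endpoint of an interval in the recursion is either a fixed number or the abscissa where $\ell$ crosses a stored line. All comparisons between such endpoints, and all steps of the binary searches, reduce to two kinds of tests. One compares $\sigma$ with a fixed number. The other asks on which side of $\ell$ a fixed point lies. Both are affine in $(\sigma,\beta)$.
\end{proof}

\begin{lemma}\label{lem:horizon}
After $n\psi$ preprocessing time, queries (A) and (B) can be answered in $\psi$ time.
\end{lemma}

\begin{proof}
For (A), it remains to construct the tables. We do so in order of time, and from the bottom up for each time. Thus Lemma~\ref{lem:A} is available for the children of a node when its table is computed. Let $D=\psi$ bound the running time in that lemma.

By~\eqref{eq:g}, Lemma~\ref{lem:par} with parameter $\beta$ evaluates $g_{\mu,t}(\sigma)$ in $O(D^2)$ steps. All tests are affine in $(\sigma,\beta)$. Hence every value of $\beta$ tried by this search, including the result, is an affine function of $\sigma$. It follows that the predicate $g_{\mu,t}(\sigma)>g_{\mu',t}(\sigma)$ is decided in $O(D^2)$ steps, using only signs of affine functions of $\sigma$. A second application of Lemma~\ref{lem:par} gives the switch slope in $O(D^4)$ steps. There are $O(nd)$ tables with $O(b^2)$ entries each. So the total time is $O(ndb^2D^4)=n\psi$.

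Query (B) is easier, since it asks whether any single segment rises above $\ell$. Clip each stored segment to the interval of its node. For every node, keep the endpoints of all pieces in its subtree in a balanced binary tree ordered by index, with the upper hull of every subtree. This takes $n\psi$ time. There are $O(bd)$ maximal nodes with $I_\nu\subseteq J$. For each of them, we test whether an endpoint with index at most $t$ is strictly above $\ell$. Every other piece that overlaps $J$ is stored at one of the $O(d)$ nodes whose interval contains an endpoint of $J$. For each of those, we test whether $C_{\nu,t}>\ell$ at one of the two ends of $J\cap I_\nu$.
\end{proof}

\subsection{An Implicit Viewshed}

From now on, a \emph{polygon} is a convex polygon with $O(1)$ edges. We say that a viewpoint \emph{sees part} of a polygon if it sees a subset of positive area. It \emph{misses part} of the polygon if a subset of positive area is invisible to it.

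\begin{theorem}\label{thm:oracle}
Let $q$ be a viewpoint on a 2.5D terrain. In $n\psi$ time we can build a data structure that, given a face $f$ and a polygon $W\subseteq f$, decides in $\psi$ time whether $q$ sees part of $W$ and whether $q$ misses part of $W$. A query accesses the coordinates of $W$ only through signs of polynomials of bounded degree.
\end{theorem}

\begin{proof}
If $q$ is a vertex of $f$, then it sees all of $f$. Otherwise $q$ is not in the plane of $f$, by general position.

Choose coordinates $(X,Y,Z)$ with $q$ at the origin and $Z$ vertical. We divide space into the wedge $|Y|\le X$ and its three rotations about the vertical axis, and describe the structure for the first wedge. The \emph{image} of a point is $(u,v)=(Y/X,Z/X)$. Clip the edges not incident to $q$ to the wedge, and discard those on which $u$ is constant. The images of the remaining edges are non-vertical segments.

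In the horizontal projection, the map $(X,Y)\mapsto(Y/X,-1/X)$ sends the rays from $q$ into vertical lines, and sends the clipped edges to non-crossing segments. So a plane sweep and a topological sort give, in $O(n\log n)$ time, an order $e_1,\dots,e_N$ in which every ray meets the interiors of edges by increasing index. We apply Lemma~\ref{lem:horizon} to the images in this order.

Cut the query polygon by the boundaries of the wedges, and by the vertical planes through $q$ and the vertices of $f$. Let $W'$ be one of the $O(1)$ parts that have positive area. In projection, all rays from $q$ to the interior of $W'$ enter $f$ through the same edge $e_t$. For almost every $z\in W'$, the projection of the segment $qz$ therefore crosses exactly those edges $e_i$ with $i\le t$ whose $u$-range contains $u(z)$. The segment has no point below the terrain if and only if it passes on or above all these edges. Hence $q$ sees $z$ if and only if $v(z)\ge E_t(u(z))$.

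The image of $W'$ is a polygon with nonempty interior, because $q$ is not in the plane of $f$. So $q$ sees part of $W'$ if and only if query (A) succeeds for some upper edge of the image. It misses part of $W'$ if and only if query (B) succeeds for some lower edge. The lines and intervals in these queries are rational functions of bounded degree in the coordinates of $W$, which gives the last statement.
\end{proof}

Querying every face, we obtain:

\begin{corollary}\label{cor:faces}
The faces of a 2.5D terrain can be classified as fully visible, partly visible, or invisible from a given viewpoint in $n\,2^{O(\sqrt{\log n})}$ time.
\end{corollary}

\subsection{Computing the Voronoi Visibility Map}

We build the structure of Theorem~\ref{thm:oracle} for every viewpoint, and then construct the map on each face $f$ by a sweep. The idea of tracing a visibility map by queries is familiar from hidden surface removal~\cite{bhosk,am}.

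We use the horizontal coordinates $(x,y)$ on $f$. The visible sets have polygonal boundaries, and bisectors meet the plane of $f$ in lines. Hence there is a finite arrangement of lines on each cell of which the set of visible viewpoints and the label are constant. We use this arrangement only in the analysis. Let $M_f$ be the subdivision of $f$ by labels, including the boundary of $f$, and let $k_f$ be its size. Then $\sum_fk_f=O(n+k_v)$.

\paragraph{Growing a polygon.}
A polygon $W$ in the plane of $f$ is \emph{pure} for a label $p$ if almost all of its points lie in $f$ and have label $p$. This fails exactly when one of the following holds:
\begin{itemize}
\item $W\setminus f$ has positive area;
\item $p\ne\bot$, and $p$ misses part of $W\cap f$;
\item some viewpoint $q\ne p$ sees part of the polygon $\{z\in W\cap f:|qz|<|pz|\}$, which we read as $W\cap f$ if $p=\bot$.
\end{itemize}
These are $m+1$ conditions, and each can be tested in $\psi$ time.

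Now let $W(t)$ be a polygon that grows with $t$ and whose bounding lines depend linearly on $t$. It may also depend on a symbolic $\eps$. Each of the conditions is monotone in $t$, so Lemma~\ref{lem:par} finds its threshold in $\psi$ time. The smallest of these thresholds is the value at which $W(t)$ stops being pure. We thus find that value in $m\psi$ time. Searching separately for each condition is what keeps the dependence on $m$ linear.

\paragraph{Strips.}
Fix an abscissa $x_0$. The edges of $M_f$ cut the vertical line just to the right of $x_0$ into intervals. An interval inside $f$ is described by the lines $\ell$ and $\ell'$ that support the edges below and above it, and by its label $p$. We call $(\ell,\ell',p)$ a \emph{strip} at $x_0$. Its \emph{expiry} is the largest $x_1>x_0$ such that $\ell<\ell'$ on $(x_0,x_1)$ and the trapezoid between the two lines over $(x_0,x_1)$ is pure for $p$.

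\begin{lemma}\label{lem:strip}
Given $x_0$ and the lower line $\ell$ of a strip at $x_0$, its label, upper line and expiry can be computed in $m\psi$ time.
\end{lemma}

\begin{proof}
For small $\eps$, the parallelogram $x_0+\eps<x<x_0+2\eps$, $\ell(x)<y<\ell(x)+\eps^2$ lies inside one cell of the arrangement. We ask each viewpoint whether it sees part of this parallelogram. The label $p$ is the one closest to its center among those that do, or $\bot$ if none does.

Next consider the polygons
\[
\{x_0<x<x_0+\eps,\ \ \ell(x)<y<t\}.
\]
If $t<\ell'(x_0)$, then for small $\eps$ the polygon is empty or lies between the two edges, so it is pure. If $t>\ell'(x_0)$, it contains points just above $\ell'$, so it is not pure. Growing this polygon therefore yields $\ell'(x_0)$. In the same way, growing
\[
\{x_0<x<x_0+\eps,\ \ \ell(x)<y<\ell'(x_0)+t(x-x_0)\}
\]
yields the slope of $\ell'$. Finally, we grow $\{x_0<x<t,\ \ell(x)<y<\ell'(x)\}$. The expiry is the resulting threshold, or the abscissa where $\ell$ and $\ell'$ meet to the right of $x_0$, whichever is smaller.
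\end{proof}

\paragraph{Description of the algorithm.}
We sweep $f$ from left to right. We keep the current strips in vertical order, and also in a priority queue by expiry. The initial strips are found from bottom to top with Lemma~\ref{lem:strip}, starting from the lower boundary of $f$.

At the smallest expiry $x_1$, we discard all strips that expire at $x_1$, together with their immediate neighbors. For each discarded strip we report the trapezoid that it has swept. Unless $x_1$ is the right end of $f$, we then refill each resulting gap from bottom to top, again with Lemma~\ref{lem:strip}.

\paragraph{Correctness and running time.}
We claim that the list always consists of the strips at the current abscissa. Two adjacent strips that do not expire at $x_1$ remain pure for a while, and they have different labels. So their common line continues to support an edge of $M_f$. Similarly, a strip along the boundary of $f$ that does not expire continues to lie along it, since $f$ is convex. Hence every retained strip is still a strip, and each gap is bounded by edges of $M_f$. Refilling the gaps restores the claim. It follows that the reported trapezoids are pure and partition $f$.

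A strip that expires has a vertex of $M_f$ on the closed right side of its trapezoid. Otherwise its two edges would continue past that side without meeting, and no other edge would touch the side, so the trapezoid could be extended. A vertex of degree $\delta$ lies on at most $\delta+1$ such sides. Therefore $O(k_f)$ strips expire, and at most three times as many are discarded. Every strip that is created is eventually discarded, so Lemma~\ref{lem:strip} is used $O(k_f)$ times.

A final sweep merges adjacent trapezoids with equal labels in $O(k_f\log k_f)$ time. If we merge all trapezoids whose label is not $\bot$, we get the visibility map instead. Summing over the faces, we conclude:

\begin{theorem}\label{thm:25}
For a 2.5D terrain $\T$, the maps $\vorvis(\T,\G)$ and $\vis(\T,\G)$ can be computed in $m(n+k_v)\,2^{O(\sqrt{\log n})}$ time.
\end{theorem}

The proof uses distances only to order the viewpoints at a point, and only needs the points of a face that prefer one viewpoint to another to form a half-plane, the whole face, or the empty set. So it also applies to the map of farthest visible viewpoints, and to the map defined by a fixed ranking of the viewpoints, with $k_v$ replaced by the size of that map. Either one also yields $\vis(\T,\G)$.

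\subsection{Computing the Colored Visibility Map}

The colored map contains the boundary of every viewshed, so here there is little to gain by avoiding the viewsheds. A simple count nevertheless saves a factor $m$.

\begin{proposition}\label{prop:col}
Suppose that no segment in the interior of a face lies on the boundaries of two viewsheds. Then $\colvis(\T,\G)$ can be computed in $O((mn\alpha(n)+k_c)\log n)$ time.
\end{proposition}

\begin{proof}
Let $s_q$ be the number of boundary edges of the viewshed of $q$ that run through the interior of a face. This viewshed has size $O(n+s_q)$. Each of these edges contains an edge of the colored map that belongs to no other viewshed, so $\sum_qs_q\le k_c$. Hence the algorithm of Katz et al.~\cite{kos} computes all viewsheds within the stated time. We overlay them with one plane sweep per face, in $O((n+k_c)\log n)$ time overall. We record the set of visible viewpoints for one region of each face, and for each edge inside a face the viewpoint whose visibility changes there.
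\end{proof}

\section{A Barrier for the Visibility Map}\label{sec:barrier}

One might hope to replace $k_v$ by $k$ in the bound for $\vis(\T,\G)$. The following reduction is an obstacle to that. It adapts the strip covering reduction of Gajentaan and Overmars~\cite{go} to terrains. The use of arithmetic progressions as a source of geometric hardness follows Fischer~\cite{fis}. The terrain that we build is not in general position.

\begin{theorem}\label{thm:ap}
Fix $K\ge3$. Given a set $S\subseteq\{0,\dots,U\}$ of $N$ integers, with $U\ge1$, we can build in $O(N\log N)$ time a 2.5D terrain with $O(N)$ vertices and $K+4$ viewpoints such that the following holds. If $S$ contains a nonconstant $K$-term arithmetic progression, then a region of positive area is invisible. Otherwise the whole terrain is visible.
\end{theorem}

\begin{proof}
Put $\eta=1/(4K)$, $B=4KU$, $R=32B^2/\eta$, $L=2KR$ and $H=100KL/\eta$. The index $\sigma$ ranges over $0,\dots,K-1$. The terrain lies over $[-L,L]\times[-R,2R]$ and has four ingredients.
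\begin{itemize}
\item The \emph{target} $\Delta$ is a face at height $0$, with corners $(-1,\frac12)$, $(4U,\frac12)$ and $(-1,4U)$.
\item The \emph{ridge} is a chain along $Y=R$. It has height $0$, except for a triangular tooth of height $1$ and half-width $\eta/4$ centered at $X=-\sigma R+a/2$, for every $\sigma$ and every $a\in S$.
\item The \emph{back} is a chain along $Y=2R$ at height $1$. It contains the viewpoints $p_\sigma=(-2\sigma R,2R,1)$.
\item Four \emph{deep} viewpoints lie at height $-H$, over $(0,3R/2)$, $(0,R/2)$ and $(\pm L,-R)$.
\end{itemize}
Both chains run from $X=-L$ to $X=L$. Join the first deep viewpoint to all vertices of both chains. Join the second to all vertices of the ridge and to the last two deep viewpoints. The last three span a triangle that contains $\Delta$ in projection, and we triangulate the ring between the two triangles without new vertices. Every face other than $\Delta$ has a deep vertex, and is visible from it. The deep viewpoints lie below the plane of $\Delta$, so they see none of its interior.

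Let $z=(x,y,0)\in\Delta$, so that $|x+\sigma y|\le B$ and $0<y\le B$. The segment $p_\sigma z$ crosses the plane $Y=R$ at a height less than $1/2$, and at abscissa
\[
X^*=-\sigma R+\frac{R}{2R-y}(x+\sigma y).
\]
This differs from $-\sigma R+(x+\sigma y)/2$ by at most $B^2/(2R)=\eta/64$. If $x+\sigma y\in S$, then the ridge has height at least $15/16$ at $X^*$. So $p_\sigma$ sees neither $z$ nor the points near it. A progression with first term $x$ and difference $y\ge1$ gives a point in the interior of $\Delta$ for which this holds for every $\sigma$. This proves the first statement.

Now assume that there is no progression, and let $z\in\Delta$. Suppose that for every $\sigma$ some $a_\sigma\in S$ is within $\eta$ of $x+\sigma y$. Then $a_1-a_0\ge y-2\eta>0$. Also, the integer $a_\sigma-a_0-\sigma(a_1-a_0)$ has absolute value at most $2K\eta<1$, so it is zero. This would be a progression. Hence $x+\sigma y$ is farther than $\eta$ from $S$ for some $\sigma$. For this $\sigma$, the ridge has height $0$ within distance $\eta/8$ of $X^*$.

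We claim that $p_\sigma$ sees $z$. Suppose that a terrain point $s$ is strictly above the segment $p_\sigma z$. Then $s$ has positive height. So $s=(1-t)c+to$, where $o$ is one of the first two deep viewpoints, $c$ lies on the opposite edge of a face incident to $o$, and $0\le t<1/H$. The horizontal distance between $s$ and $c$ is at most $3L/H$. There are three cases.
\begin{itemize}
\item The point $c$ lies on a side $X=\pm L$. This is impossible, since $|X|\le L-2R$ on the segment.
\item The point $c$ lies on the ridge. Along the segment we have $|dX/dY|\le K$. So the abscissa of $c$ is within $3(K+1)L/H<\eta/8$ of $X^*$. Then $c$ has height $0$, and $s$ does not have positive height.
\item The point $c$ lies on the back. Then $s$ has $Y=2R-tR/2$ and height $1-t(1+H)$. At this value of $Y$ the segment has height at least $1-t$, so $s$ is not above it.
\end{itemize}
Each case gives a contradiction, so all of $\Delta$ is visible.
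\end{proof}

If there is no progression, then $k=O(N)$. So an algorithm that computes $\vis(\T,\G)$ in $O((n+k)^c)$ time, for some $c>1$, can be stopped after $O(N^c)$ steps, and it detects $K$-term progressions within that time. For $K=3$, which needs seven viewpoints, detecting progressions is subquadratically equivalent to 3SUM~\cite{dgs}. The recent subquadratic algorithm for 3SUM~\cite{av} is still far from linear. For general $K$, we know of no algorithm whose exponent stays bounded away from $2$.

\section{Final Remarks}

We have shown that the Voronoi visibility map can be computed without paying for shadows that do not appear in it. The running time is nearly linear in the input and output for every number of viewpoints in 1.5D, and for $n^{o(1)}$ viewpoints in 2.5D. The coarser visibility map behaves differently. The regions of the Voronoi map each name a viewpoint that sees them, and so can be verified one viewpoint at a time. The visible region of the visibility map carries no such information, and Theorem~\ref{thm:ap} suggests that verifying it is expensive.

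Two questions remain. Can the factor $2^{O(\sqrt{\log n})}$ in Theorem~\ref{thm:oracle} be made polylogarithmic? And can the term $mk_v$ in Theorem~\ref{thm:25} be reduced, for instance by testing many viewpoints together as in Lemma~\ref{lem:batch}?

\end{document}
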